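# A short Fourier proof of uniqueness up to gauge in inverse radiative transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov and Tamasan proved that, in dimension $n\ge3$, the albedo operator of the stationary transport equation determines the absorption and the scattering kernel exactly up to a gauge transformation. Their proof rests on the Choulli–Stefanov singular decomposition of the Schwartz kernel of the albedo operator. We give a short, self-contained proof, under the same hypotheses, in which that kernel never appears. We illuminate the medium with a parallel beam modulated by $e^{i\eta\cdot x}$. As $|\eta|\to\infty$ with $\eta\cdot\theta\to s$, the light leaving along a line of direction $\theta$ yields the Fourier transform, at frequency $s$, of the normalized scattering kernel along that line.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be bounded, open and convex. Put $S=S^{n-1}$ and $X=\Omega\times S$, and write $\|\cdot\|$ for the norm of $L^1(X)$. The transport operator is
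$$
Tu(x,\theta)=-\theta\cdot\nabla u(x,\theta)-a(x,\theta)u(x,\theta)+\int_S k(x,\theta',\theta)\,u(x,\theta')\,d\theta',
$$
where $\nabla=\nabla_x$. A pair $(a,k)$ of real measurable coefficients is *admissible* if
$$
\operatorname*{ess\,sup}_{(x,\theta')\in X}\Big(|a(x,\theta')|+\int_S|k(x,\theta',\theta)|\,d\theta\Big)<\infty. \tag{1}
$$

Let $\nu$ be the outer unit normal. The sets $\Gamma_\pm=\{(x,\theta)\in\partial\Omega\times S:\pm\nu(x)\cdot\theta>0\}$ carry the measure $d\xi=|\nu\cdot\theta|\,d\mu(x)\,d\theta$, where $\mu$ is surface measure. If $u$ and $\theta\cdot\nabla u$ are in $L^1(X)$, then $t\mapsto u(x+t\theta,\theta)$ is absolutely continuous on almost every chord of $\Omega$. Its values at the entry and exit points are the traces $u_-$ and $u_+$ on $\Gamma_-$ and $\Gamma_+$.

The direct problem is *well posed* if $T$, with domain
$$
D=\{u\in L^1(X):\ \theta\cdot\nabla u\in L^1(X),\ u_-=0\},
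$$
has a bounded inverse on $L^1(X)$. The *albedo operator* is then defined for $f\in L^1(\Gamma_-,d\xi)$ by $\mathcal Af=u_+$, where $Tu=0$ and $u_-=f$.

**Theorem** (Stefanov–Tamasan [15]). *Let $(a,k)$ and $(\tilde a,\tilde k)$ be admissible pairs for which the direct problem is well posed. Then $\mathcal A=\tilde{\mathcal A}$ if and only if there is a positive $\phi\in L^\infty(X)$, with $\theta\cdot\nabla\phi\in L^\infty(X)$ and $\phi=1$ on $\partial\Omega\times S$, such that*
$$
\tilde a=a-\theta\cdot\nabla\log\phi,\qquad 
\tilde k(x,\theta',\theta)=\frac{\phi(x,\theta)}{\phi(x,\theta')}\,k(x,\theta',\theta). \tag{2}
$$

Equalities hold almost everywhere, and the boundary condition means $\phi_-=\phi_+=1$. No continuity, sign or smallness condition is imposed, and $k$ may be unbounded.

## 2. Previous work and what is new

**The known proof.** Choulli and Stefanov [6] proved uniqueness for general $k$ when $a$ does not depend on direction. Stefanov and Tamasan [15] found the gauge (2). They deduced the theorem from three results of [6], quoted as Propositions 3.2–3.4 in the arXiv version of [15]:

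1. The Schwartz kernel of $\mathcal A$ is the sum of two explicit singular distributions and a remainder which is a function. This comes from constructing and analysing a solution with delta boundary data.
2. A family of cutoffs extracts the first, ballistic, term.
3. An iterated limit of a two-parameter family of cutoffs, adapted to the plane of the incoming and outgoing directions, extracts the second, single-scattering, term.

The same decomposition underlies the stability results [2, 10], the extension to refractive media [11] and the surveys [1, 14]. Li and Sun [9] carry out a version of it with energy estimates and the averaging lemma, for continuous isotropic coefficients in the plane. I know of no earlier proof of the theorem that avoids it.

**What is new.** The contribution here is the proof, which neither uses nor reproves statements 1–3. It needs no distributional solution, no kernel for multiple scattering, and no spatial cutoff adapted to broken rays. All solutions are $L^1$ functions, and the only information used about $T^{-1}$ is that it is bounded on $L^1$.

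Multiple scattering is removed by one elementary lemma, in Step 3. Beyond basic integration theory, the proof uses only Lebesgue's differentiation theorem, the density of non-cyclic subgroups of $\mathbb R$, and the injectivity of the Fourier transform on $L^1(\mathbb R)$. It is also constructive: formulas (8) and (10) recover the gauge class. To my knowledge, (10) is new.

**Borrowed ideas.** High-frequency illumination is used experimentally to separate direct from indirect light [13] and single from multiple scattering [12]. Chung and Schotland [7] use oscillating collimated beams and the Riemann–Lebesgue lemma to suppress scattering in acousto-optic imaging, with internal data and a continuous, subcritical $k$. Oscillating solutions are used for the time-dependent problem in [3, 8]. Sending a frequency to infinity in a spare dimension follows Sylvester and Uhlmann [16], who built on Calderón [4]. Part (b) of the lemma is the classical argument that bounded operators on $L^1$ are order bounded; see [5]. No result of these papers is assumed below.

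## 3. The proof

**Notation.** We extend all operators complex-linearly, and put $e_\eta(x)=e^{i\eta\cdot x}$.

We identify a function on $\Gamma_-$ or $\Gamma_+$ with its extension to $X$ that is constant along chords. Since $dx\,d\theta=dt\,d\xi$, where $t$ is length along the chord, this preserves equality almost everywhere and embeds $L^1(\Gamma_\pm,d\xi)$ in $L^1(X)$.

In line integrals, functions on $X$ are extended by zero outside $\Omega$. For $s\in\mathbb R$ and $(x,\theta)\in X$, let
$$
P_sg(x,\theta)=\int_{\mathbb R}e^{ist}g(x+t\theta,\theta)\,dt,\qquad P=P_0 .
$$
Thus $u_+=u_-+P(\theta\cdot\nabla u)$. By Fubini's theorem,
$$
\|P_sg(\cdot,\theta)\|_{L^1(\Omega)}\le \operatorname{diam}(\Omega)\,\|g(\cdot,\theta)\|_{L^1(\Omega)} . \tag{3}
$$
In particular, $P$ is bounded on $L^1(X)$.

### Step 1. Removing the absorption

Define
$$
E(x,\theta)=\exp\Big(-\int_{-\infty}^0a(x+t\theta,\theta)\,dt\Big),\qquad c=e^{-Pa},\qquad 
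q(x,\theta',\theta)=\frac{E(x,\theta')}{E(x,\theta)}\,k(x,\theta',\theta).
$$
The functions $E$ and $c$ are bounded above and below by positive constants, and
$$
\theta\cdot\nabla E=-aE,\qquad E_-=1,\qquad E_+=c .
$$

The first equation of (2) is the linear ODE $\theta\cdot\nabla\phi=(a-\tilde a)\phi$. Its only solution with $\phi_-=1$ is $\phi=\tilde E/E$. This solution is positive, and both $\phi$ and $\theta\cdot\nabla\phi$ are bounded. For this $\phi$, the condition $\phi_+=1$ says $c=\tilde c$, and the second equation of (2) says $q=\tilde q$. So the theorem states that
$$
\mathcal A=\tilde{\mathcal A}\iff(c,q)=(\tilde c,\tilde q). \tag{4}
$$

Let
$$
Qv(x,\theta)=\int_Sq(x,\theta',\theta)\,v(x,\theta')\,d\theta' .
$$
By (1), $Q$ is bounded on $L^1(X)$. Multiplication by $E$ maps $D$ onto itself, and $T(Ev)=-E(\theta\cdot\nabla-Q)v$. Hence $\theta\cdot\nabla-Q:D\to L^1(X)$ has an inverse $R$ that is bounded on $L^1(X)$.

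The solution of $Tu=0$, $u_-=f$ is therefore $u=Ev$ with $v=f+RQf$. Since $v_+=f+PQv$, we obtain
$$
\mathcal Af=cf+cP(I+QR)Qf. \tag{5}
$$
The right side depends only on $(c,q)$. This proves "$\Leftarrow$" in (4). It remains to recover $c$ and $q$ from $\mathcal A$.

### Step 2. Parallel beams

For $\alpha\in S$, put
$$
c_\alpha=c(\cdot,\alpha)\in L^1(\Omega),\qquad q_\alpha=q(\cdot,\alpha,\cdot)\in L^1(X),\qquad U_\varepsilon=\{\theta\in S:|\theta-\alpha|<\varepsilon\}.
$$
Almost every $\alpha$ is a Lebesgue point, in the sense that
$$
\lim_{\varepsilon\to0}\frac1{|U_\varepsilon|}\int_{U_\varepsilon}\Big(\|c_{\theta'}-c_\alpha\|_{L^1(\Omega)}+\|q_{\theta'}-q_\alpha\|\Big)\,d\theta'=0. \tag{6}
$$
(As usual, apply the scalar differentiation theorem to the distance from $(c_{\theta'},q_{\theta'})$ to each point of a countable dense subset of $L^1(\Omega)\times L^1(X)$, and use the triangle inequality.)

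Fix such an $\alpha$. For $\eta\perp\alpha$, consider
$$
f_{\eta,\varepsilon}(x,\theta)=\frac{\mathbf 1_{U_\varepsilon}(\theta)}{|U_\varepsilon|}\,e^{i\eta\cdot(x-(x\cdot\theta)\theta)} .
$$
This function is bounded and constant along chords, so it is a valid incoming flux. For $\theta\in U_\varepsilon$ we have $|\eta\cdot\theta|\le\varepsilon|\eta|$. Hence, for fixed $\eta$, the exponential equals $e_\eta(x)+O(\varepsilon)$ uniformly on $\Omega\times U_\varepsilon$, and
$$
\|Qf_{\eta,\varepsilon}-e_\eta q_\alpha\|\le\frac1{|U_\varepsilon|}\int_{U_\varepsilon}\|q_{\theta'}-q_\alpha\|\,d\theta'+O(\varepsilon)\|q_\alpha\|\longrightarrow0 .
$$
By (5), as $\varepsilon\to0$,
$$
\mathcal Af_{\eta,\varepsilon}-cf_{\eta,\varepsilon}\longrightarrow M_\eta:=cP(I+QR)(e_\eta q_\alpha)\qquad\text{in }L^1(X). \tag{7}
$$

Because the left side of (7) converges in $L^1(X)$, its $L^1$ norm over the shrinking set $\Omega\times U_\varepsilon$ tends to zero. Outside that set, $f_{\eta,\varepsilon}$ vanishes. Together with (6), these two facts give
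$$
c_\alpha=\lim_{\varepsilon\to0}\int_{U_\varepsilon}\mathcal Af_{0,\varepsilon}(\cdot,\theta)\,d\theta,\qquad 
M_\eta=\lim_{\varepsilon\to0}\,(1-\mathbf 1_{U_\varepsilon})\,\mathcal Af_{\eta,\varepsilon}, \tag{8}
$$
in $L^1(\Omega)$ and $L^1(X)$ respectively. Thus $\mathcal A$ determines $c$. For almost every $\alpha$, it also determines $M_\eta$ for all $\eta\perp\alpha$.

Since $P(e_\eta g)=e_\eta P_{\eta\cdot\theta}\,g$, the definition of $M_\eta$ reads
$$
\frac{M_\eta}{c\,e_\eta}=P_{\eta\cdot\theta}\,q_\alpha+e_{-\eta}\,PQR(e_\eta q_\alpha). \tag{9}
$$
We show next that the last term disappears at high frequency, for almost every fixed $\theta$.

### Step 3. Multiple scattering vanishes at high frequency

**Lemma.** *Let $g\in L^1(X)$, let $\Lambda\subset\mathbb R^n$ be countable, and put $w_\eta=R(e_\eta g)$. Then, for almost every $\theta\in S$,*
$$
\|Qw_\eta(\cdot,\theta)\|_{L^1(\Omega)}\to0\qquad\text{as }|\eta|\to\infty,\ \eta\in\Lambda .
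$$

*Proof.* **(a) $\|w_\eta\|\to0$ as $|\eta|\to\infty$.** Since $\|w_\eta\|\le\|R\|\,\|g\|$, it suffices by density to treat $g\in C_c^1(X)$. Then $z=e_\eta g/(1+i\eta\cdot\theta)$ lies in $D$, and
$$
e_\eta g=(\theta\cdot\nabla-Q)z+Qz+e_\eta\,\frac{g-\theta\cdot\nabla g}{1+i\eta\cdot\theta}.
$$
Apply $R$. With $C$ independent of $\eta$, we get
$$
\|w_\eta\|\le C\int_S\frac{d\theta}{|1+i\eta\cdot\theta|}=C\int_S\frac{d\theta}{\sqrt{1+|\eta|^2\theta_1^2}}\longrightarrow0 .
$$

**(b) $W=\sup_{\eta\in\Lambda}|w_\eta|$ is integrable.** Partition $\Omega$ into finitely many measurable cells $\Omega_m$ of diameter at most $\delta$. Choose $x_m\in\Omega_m$ and set $b_\eta=\sum_me_\eta(x_m)\mathbf 1_{\Omega_m}$. For every finite $F\subset\Lambda$,
$$
\Big\|\max_{\eta\in F}|R(b_\eta g)|\Big\|\le\Big\|\sum_m|R(\mathbf 1_{\Omega_m}g)|\Big\|\le\|R\|\sum_m\|\mathbf 1_{\Omega_m}g\|=\|R\|\,\|g\| .
$$
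As $\delta\to0$, each $R(b_\eta g)$ tends to $w_\eta$ in $L^1(X)$. So the same bound holds for $\max_{\eta\in F}|w_\eta|$. Letting $F$ increase to $\Lambda$ gives $\|W\|\le\|R\|\,\|g\|$.

**(c) Conclusion.** By (1) and (b), the function $|q(x,\theta',\theta)|\,W(x,\theta')$ is integrable in $(x,\theta',\theta)$. Hence it is integrable in $(x,\theta')$ for almost every $\theta$. For such a $\theta$ and any $N>0$,
$$
\|Qw_\eta(\cdot,\theta)\|_{L^1(\Omega)}\le N\|w_\eta\|+\int_{\{|q(\cdot,\cdot,\theta)|>N\}}|q(x,\theta',\theta)|\,W(x,\theta')\,dx\,d\theta' .
$$
Let $|\eta|\to\infty$ and use (a). Then let $N\to\infty$. ∎

### Step 4. Recovering $q$

Since $n\ge3$, there are linearly independent vectors $\omega_1,\omega_2\perp\alpha$. Apply the lemma with $g=q_\alpha$ and the lattice $\Lambda=\mathbb Z\omega_1+\mathbb Z\omega_2$. As $\Lambda$ is countable, almost every $\theta$ has the following properties:

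- the conclusion of the lemma holds at $\theta$;
- $q_\alpha(\cdot,\theta)\in L^1(\Omega)$, and (9) holds at $(x,\theta)$ for almost every $x$ and all $\eta\in\Lambda$;
- $\eta\cdot\theta\neq0$ for all $\eta\in\Lambda\setminus\{0\}$.

Fix such a $\theta$. By the last property, $\{\eta\cdot\theta:\eta\in\Lambda\}$ is a subgroup of $\mathbb R$ isomorphic to $\mathbb Z^2$, so it is dense. Given $s\in\mathbb R$, choose distinct $\eta_j\in\Lambda$ with $\eta_j\cdot\theta\to s$. Since $\Lambda$ is a lattice, $|\eta_j|\to\infty$.

Put $\eta=\eta_j$ in (9). The last term tends to zero in $L^1(\Omega)$ by (3) and the lemma. The first term on the right tends to $P_sq_\alpha(\cdot,\theta)$ by dominated convergence. Therefore
$$
\boxed{\ \int_{\mathbb R}e^{ist}\,q(x+t\theta,\alpha,\theta)\,dt=\lim_{j\to\infty}\frac{e^{-i\eta_j\cdot x}\,M_{\eta_j}(x,\theta)}{c(x,\theta)}\quad\text{in }L^1(\Omega).\ } \tag{10}
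$$

Now suppose $\mathcal A=\tilde{\mathcal A}$. Choose $\alpha$, and then $\theta$, outside the exceptional null sets of both pairs. By (8), $c=\tilde c$ and $M_\eta=\tilde M_\eta$ for all $\eta\in\Lambda$. We may also assume that these countably many identities hold on the slice $\Omega\times\{\theta\}$.

By (10), for almost every $x\in\Omega$ the Fourier transform of the integrable function
$$
t\mapsto(q-\tilde q)(x+t\theta,\alpha,\theta)
$$
vanishes at every rational $s$. By continuity it vanishes everywhere, so the function is zero almost everywhere. Hence $q(\cdot,\alpha,\theta)=\tilde q(\cdot,\alpha,\theta)$ almost everywhere in $\Omega$.

This holds for almost every $\alpha$ and, given $\alpha$, for almost every $\theta$. By Fubini's theorem, $q=\tilde q$. This proves "$\Rightarrow$" in (4), and with it the theorem. ∎

## 4. Remarks

1. **The dimension.** The hypothesis $n\ge3$ is used only in Step 4, to let $\eta\perp\alpha$ tend to infinity while $\eta\cdot\theta$ converges. In the plane this is impossible unless $\theta=\pm\alpha$.

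2. **Why $\theta$ is fixed first.** Both terms on the right of (9) tend to zero in $L^1(X)$ as $|\eta|\to\infty$. They are distinguished by their behaviour at a fixed $\theta$. The second tends to zero along the whole lattice, while the first depends only on $\eta\cdot\theta$.

3. **Bounded kernels.** If $k$ is bounded, then $\|Qw_\eta(\cdot,\theta)\|_{L^1(\Omega)}\le\|q\|_\infty\|w_\eta\|$, and the lemma reduces to part (a). Parts (b) and (c) are needed only to cover the full admissible class (1).
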